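\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\UI}{\mathcal{UI}}
\newcommand{\dd}{\mathrm{d}}

\title{On the exact range of free infinite divisibility for a class of explicit Cauchy--Stieltjes transforms and for beta distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all parameters for which the measures $\mu_{s,r}^\alpha$ of Arizmendi and Hasebe are freely infinitely divisible. The condition is $r\le r_*$ for an explicit threshold $r_*\in[2,3]$. Throughout this range $\mu_{s,r}^\alpha$ is a free compound Poisson law with an explicit L\'evy measure, which for $r=2$ is a monotone stable law. The family contains a one-parameter set of beta distributions, and we also classify the whole beta family: $\beta_{p,q}$ is freely infinitely divisible if and only if neither $p$ nor $q$ lies in $(\frac12,\frac32)$ and $\max\{p,q\}\ge\frac32$. This proves a conjecture of Hasebe and enlarges the known region of divisibility. Necessity rests on a general dichotomy: the mass that a freely infinitely divisible law puts within distance $x$ of an edge is either at least of order $x^{1/2}$ or at most of order $x^{3/2}$.
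\end{abstract}

\section{Introduction}

Free compound Poisson laws are the basic examples of freely infinitely divisible (FID) distributions. The simplest of them is the Marchenko--Pastur law $m$, which is a rescaled beta distribution. It is usually hard to decide whether a given law is FID, since the criterion of Bercovici and Voiculescu \cite{BV} involves the inverse of the reciprocal Cauchy transform, and this inverse rarely has a closed form.

Arizmendi and Hasebe \cite{AH} found a family for which it does. Let $0<\alpha\le2$, $s\in\C\setminus\{0\}$ and $\theta=\arg s$. The pair $(\alpha,s)$ is \emph{admissible} if both angles
\[
\omega_+:=\theta-(1-\alpha)\pi,\qquad \omega_-:=\pi-\theta
\]
belong to $[0,\pi]$. For such a pair and $r\ge1$, the function
\begin{equation}\label{eq:G}
G_{s,r}^\alpha(z)=-r^{1/\alpha}\left(\frac{1-(1-s(-1/z)^\alpha)^{1/r}}{s}\right)^{1/\alpha},
\end{equation}
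with the outer root chosen so that $G^\alpha_{s,r}(z)\sim1/z$ at infinity, is the Cauchy transform of a probability measure $\mu_{s,r}^\alpha$. Their central result \cite[Theorem 4.1]{AH} is that $\mu_{s,2}^\alpha$ is a free compound Poisson law whose L\'evy measure is monotone stable. They also showed that $\mu^\alpha_{s,r}$ is FID for $1\le r\le\min\{2,2/\alpha\}$, that it is not FID when $\alpha>1$ and $r$ is large, and they settled the two cases $(\alpha,s)=(1,-1)$ and $(\alpha,r)=(1,3)$. The other parameters were left open, and we know of no later treatment of them.

This paper settles all parameters. With $\omega:=\max\{\omega_+,\omega_-\}$, we prove that $\mu_{s,r}^\alpha$ is FID if and only if
\begin{equation}\label{eq:rstar}
r\le r_*(\alpha,s):=\min\left\{1+\frac{\alpha\pi}{\omega},\ \frac{2\pi}{\max\{2\omega-\pi,0\}}\right\},
\end{equation}
where $2\pi/0=\infty$. Moreover, the compound Poisson structure found for $r=2$ is present in the whole range (\ref{eq:rstar}), and the L\'evy measure has an explicit Cauchy transform (Theorem \ref{thm:main}).

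The measure $\mu_{-1,r}^1$ is the member $\beta_{1-1/r,1+1/r}$ of the beta family
\[
\beta_{p,q}(\dd x)=\frac{x^{p-1}(1-x)^{q-1}}{B(p,q)}\,\dd x,\qquad 0<x<1,\quad p,q>0,
\]
so \cite{AH} classifies the FID beta laws on the line $p+q=2$. Hasebe \cite{H14} went on to study the full family. He proved that $\beta_{p,q}$ is FID if $p,q\ge\frac32$, or if $\min\{p,q\}\le\frac12$ and $p+q\ge2$. He proved that it is not FID if $p,q\le1$, or if $p$ or $q$ lies in
\[
\mathcal I=\bigcup_{n\ge1}\left(\frac{2n-1}{2n},\frac{2n}{2n+1}\right)\cup\bigcup_{n\ge1}\left(\frac{2n+2}{2n+1},\frac{2n+1}{2n}\right),
\]
and he conjectured that $\mathcal I$ can be replaced by $(\frac12,\frac32)$. Recently Yu \cite{Yu} excluded further open sets of parameters by means of Hankel determinants of free cumulants, and completed the line $p=\frac12$. The conjecture remained open, as did the triangle $p<\frac12$, $q\ge\frac32$, $p+q<2$ and its mirror image. We prove the conjecture and show that both triangles consist of FID laws. The outcome (Theorem \ref{thm:beta}) is that
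\[
\beta_{p,q}\text{ is FID}\iff p,q\notin\left(\tfrac12,\tfrac32\right)\ \text{ and }\ \max\{p,q\}\ge\tfrac32 .
\]
The gamma and beta prime families are classified at the same time.

The conjecture follows from a property of every FID law at an edge of its support (Theorem \ref{thm:edge}). The closest earlier results are the local criterion of \cite{H14}, which produces the set $\mathcal I$, and the bound $O(|x-x_0|^{1/3})$ of Bercovici, Wang and Zhong \cite{BWZ} for the density of a free convolution with an FID law near a zero $x_0$. A bound of the latter kind bears only on the exponents $1<p<\frac43$.

\section{Preliminary results}

\subsection{The Voiculescu transform and free infinite divisibility}

We write $\C_+$ and $\C_-$ for the open upper and lower half-planes. Logarithms, arguments and powers are principal unless we say otherwise. For a probability measure $\mu$ on $\R$, let $G_\mu(z)=\int(z-t)^{-1}\mu(\dd t)$ and $F_\mu=1/G_\mu$. The following facts are taken from \cite[Section 5]{BV}.

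An analytic map $F:\C_+\to\C_+$ equals $F_\mu$ for some probability measure $\mu$ if and only if $F(iy)/(iy)\to1$ as $y\to\infty$. The map $F_\mu$ has an inverse $F_\mu^{-1}$ in a truncated cone $\{z:\im z>\max(M,\eta|\re z|)\}$, and the Voiculescu transform $\phi_\mu(z)=F_\mu^{-1}(z)-z$ determines $\mu$. The measure $\mu$ is FID if and only if $\phi_\mu$ extends to an analytic map from $\C_+$ into $\C_-\cup\R$. In that case we denote the extension of $F_\mu^{-1}$ by $H_\mu$. It has the form
\begin{equation}\label{eq:H}
H_\mu(z)=z+b+\int_\R\left(\frac1{z-t}+\frac t{1+t^2}\right)\sigma(\dd t),\qquad z\in\C_+,
\end{equation}
where $b\in\R$ and $\sigma$ is a nonnegative measure with $\int(1+t^2)^{-1}\sigma(\dd t)<\infty$. By the identity theorem,
\begin{equation}\label{eq:HF}
H_\mu(F_\mu(z))=z,\qquad z\in\C_+.
\end{equation}
Translations and the reflection $x\mapsto-x$ preserve the FID property.

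The class $\UI$ consists of the measures for which $F_\mu^{-1}$ extends to a univalent function on $\C_+$. Every measure in $\UI$ is FID \cite[Proposition 5.2]{AH}; the idea goes back to \cite{BBLS}.

\subsection{Free compound Poisson laws}

For a probability measure $\nu$ on $\R$, the free compound Poisson law $P_\nu$ with rate one and jump distribution $\nu$ is defined by
\begin{equation}\label{eq:P}
\phi_{P_\nu}(z)=\int_\R\frac{zt}{z-t}\,\nu(\dd t)=z^2G_\nu(z)-z.
\end{equation}
It is FID because $\frac{zt}{z-t}=t+\frac{t^2}{z-t}$. If $\nu(\{0\})=0$, then $\nu$ is its L\'evy measure. For example, $P_{\delta_1}=m$. The next criterion is probably known, and we include its short proof.

\begin{prop}\label{prop:CP}
Let $\mu$ be FID and suppose that $H_\mu(iy)/y\to0$ as $y\searrow0$. Then $H_\mu(z)=z^2G_\nu(z)$ for a probability measure $\nu$.
\end{prop}

\begin{proof}
By (\ref{eq:H}), $\im H_\mu(iy)/y=1-\int(t^2+y^2)^{-1}\sigma(\dd t)$. Monotone convergence shows that $\sigma(\{0\})=0$ and that $\nu(\dd t):=t^{-2}\sigma(\dd t)$ is a probability measure. Hence
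\[
\phi_\mu(z)-\phi_\mu(iy)=\int_\R\left(\frac{t^2}{z-t}-\frac{t^2}{iy-t}\right)\nu(\dd t)=\int_\R\left(\frac{zt}{z-t}-\frac{iyt}{iy-t}\right)\nu(\dd t).
\]
Let $y\searrow0$. Since $\phi_\mu(iy)\to0$ and $|iyt/(iy-t)|\le y$, we obtain (\ref{eq:P}).
\end{proof}

\section{The inverse of $F_{s,r}^\alpha$}\label{sec:inv}

In this section and the next, $(\alpha,s)$ is admissible and $r>1$. The value $r=1$ gives $\delta_0$. Note that $\omega_++\omega_-=\alpha\pi$, so that $\alpha\pi/2\le\omega\le\min\{\alpha,1\}\pi$ and therefore $2\le r_*\le3$.

Put $u(z):=-\frac sr(-1/z)^\alpha$ for $z\in\C_+$. Then
\begin{equation}\label{eq:u}
\log u(z)=\log\frac{|s|}{r}+i\omega_+-\alpha\log z,
\end{equation}
so $u$ maps $\C_+$ conformally onto the sector
\[
\Sigma:=\{u\ne0:-\omega_-<\arg u<\omega_+\}.
\]
We also introduce
\begin{equation}\label{eq:h}
h(u):=\frac{(1+u)^r-1}{ru}=\int_0^1(1+vu)^{r-1}\,\dd v,\qquad u\in\C\setminus(-\infty,-1].
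\end{equation}
Let $F^\alpha_{s,r}=1/G^\alpha_{s,r}$. The inversion formula $(F_{s,r}^\alpha)^{-1}=F^\alpha_{s/r,1/r}$ of \cite[Theorem 3.1 and Remark 3.3]{AH} takes the form
\begin{equation}\label{eq:inv}
(F_{s,r}^\alpha)^{-1}(z)=z\,h(u(z))^{-1/\alpha}
\end{equation}
in a truncated cone, where $h(u(z))$ is close to $1$. The problem is thus to locate the zeros of $h$ and to control its argument. Let
\[
\Theta:=\min\left\{\pi,\frac\pi2+\frac\pi r\right\},\qquad S:=\{u\neq0:|\arg u|<\Theta\}.
\]
For $r>2$ the function $h$ vanishes at the two points
\begin{equation}\label{eq:zeros}
e^{\pm2\pi i/r}-1=2\sin(\pi/r)\,e^{\pm i\Theta},
\end{equation}
so $S$ cannot be widened in the following result.

\begin{prop}\label{prop:L}
The formula
\begin{equation}\label{eq:L}
L(u):=r\log(1+u)+\log\bigl(1-(1+u)^{-r}\bigr)-\log(ru)
\end{equation}
defines an analytic function on $S$ such that $e^L=h$ and $L(\bar u)=\overline{L(u)}$. It has the following properties.
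\begin{enumerate}
\item[\rm(1)] In $S$ we have $L(u)=\frac{r-1}2u+O(u^2)$ as $u\to0$, and $L(u)=(r-1)\log u-\log r+o(1)$ as $u\to\infty$.
\item[\rm(2)] If $0<\arg u<\Theta$, then $0<\im L(u)<(r-1)\arg u$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W=(1+u)^r$, $\xi=\arg u$ and $\chi=\arg(1+u)$. We first show that $W\notin[0,1]$ for $u\in S$. This is clear for $u>0$, and by conjugation we may assume $0<\xi<\Theta$. Then $0<\chi<\xi$ and $|1+u|=\sin\xi/\sin(\xi-\chi)$. If $r\chi<2\pi$, then $W\notin[0,\infty)$. If $r\chi\ge2\pi$, then $0<\xi-\chi/2<\pi/2$, so
\[
\sin\xi-\sin(\xi-\chi)=2\cos(\xi-\chi/2)\sin(\chi/2)>0
\]
and $|W|>1$. This proves the claim. It follows that $1-1/W\notin(-\infty,0]$, so $L$ is analytic on $S$. The identities $e^L=h$ and $L(\bar u)=\overline{L(u)}$ are immediate.

Since $L$ is real on $(0,\infty)$, it coincides near $0$ with the principal logarithm of $h(u)=1+\frac{r-1}2u+O(u^2)$. The behavior at infinity is read off from (\ref{eq:L}). This gives (1).

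For the lower bound in (2), suppose first that $r\chi\le\pi$. Then $(1+vu)^{r-1}\in\C_+$ for $0<v\le1$, and (\ref{eq:h}) shows that $h(vu)\in\C_+$ for $0<v\le1$. As $L(vu)$ is continuous in $v$ and tends to $0$ with $v$, we get $0<\im L(u)<\pi$. Suppose next that $r\chi>\pi$. The number
\[
A:=\im L(u)+\xi=r\chi+\arg(1-1/W)
\]
is an argument of $W-1$, and it suffices to show that $A>\pi$. If $r\chi\ge2\pi$, this holds because $\arg(1-1/W)>-\pi$. If $\pi<r\chi<2\pi$, then $W-1$ and $1-1/W$ lie in $\C_-$. Thus $A\in(0,2\pi)$ is an argument of a point of $\C_-$, and again $A>\pi$.

For the upper bound, fix $\xi\in(0,\Theta)$ and set
\[
\Delta(t):=(r-1)\arg(1+u)-\im L(u),\qquad u=te^{i\xi},\quad t>0.
\]
By (1), $\Delta(t)=\frac{r-1}2t\sin\xi+O(t^2)$, which is positive for small $t$. From $(uh(u))'=(1+u)^{r-1}$ we get $1+uL'(u)=(1+u)^{r-1}/h(u)$, and $\Delta(t)$ is an argument of this number. Therefore
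\[
\Delta'(t)=\frac{(r-1)\sin\xi}{|1+u|^2}-\frac{|1+u|^{r-1}}{t\,|h(u)|}\sin\Delta(t).
\]
If $\Delta$ had a first zero $t_1>0$, we would have $\Delta'(t_1)\le0$, whereas the last formula gives $\Delta'(t_1)>0$. Hence $\Delta>0$, and $\im L(u)<(r-1)\chi<(r-1)\xi$.
\end{proof}

\section{A relation to free compound Poisson laws}

We can now prove the first main result.

\begin{thm}\label{thm:main}
Let $(\alpha,s)$ be admissible and $r>1$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\mu_{s,r}^\alpha$ is FID.
\item[\rm(2)] $r\le r_*(\alpha,s)$, that is, $(r-1)\omega\le\alpha\pi$ and $\omega\le\frac\pi2+\frac\pi r$.
\item[\rm(3)] $\mu_{s,r}^\alpha=P_\nu$ for a probability measure $\nu$.
\end{enumerate}
When they hold, $\Sigma\subset S$, and $\nu=\nu_{s,r}^\alpha$ is the L\'evy measure of $\mu_{s,r}^\alpha$. It is given by
\begin{equation}\label{eq:nu}
F_{\nu}(z)=z\exp\frac{L(u(z))}{\alpha}=z\left(\frac{1-\bigl(1-\frac sr(-1/z)^\alpha\bigr)^r}{s(-1/z)^\alpha}\right)^{1/\alpha},\qquad z\in\C_+,
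\end{equation}
where the first expression specifies the branch of the second.
\end{thm}

\begin{proof}
Whenever $\omega\le\Theta$, we have $\Sigma\subset S$ and may define on $\C_+$
\[
\Phi(z):=z\exp\frac{L(u(z))}\alpha,\qquad \vartheta(z):=\arg z+\frac{\im L(u(z))}{\alpha}.
\]
The function $\vartheta$ is a continuous argument of $\Phi$. Since $u(iy)\to0$ as $y\to\infty$, we have $\Phi(iy)/(iy)\to1$ and $\vartheta(iy)\to\pi/2$. With $\xi=\arg u(z)\in(-\omega_-,\omega_+)$, formula (\ref{eq:u}) gives
\begin{equation}\label{eq:theta}
\alpha\vartheta(z)=\omega_+-\xi+\im L(u(z)),\qquad \alpha(\pi-\vartheta(z))=\omega_-+\xi-\im L(u(z)).
\end{equation}

(2)$\Rightarrow$(3). Since $\omega\le\pi$, condition (2) implies $\omega\le\Theta$. If $\xi\ge0$, then Proposition \ref{prop:L}(2) and the first identity in (\ref{eq:theta}) yield
\[
0\le\omega_+-\xi\le\alpha\vartheta(z)\le\omega_++(r-2)\xi\le\max\{\omega_+,(r-1)\omega_+\}\le\alpha\pi .
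\]
If $\xi\le0$, the second identity gives the same chain for $\alpha(\pi-\vartheta(z))$, with $\omega_-$ and $|\xi|$ in place of $\omega_+$ and $\xi$. Thus $0\le\vartheta\le\pi$, and $\Phi(\C_+)\subset\C_+$ by the open mapping theorem. Consequently $\Phi=F_\nu$ for a probability measure $\nu$. By (\ref{eq:inv}),
\[
(F_{s,r}^\alpha)^{-1}(z)=z^2/\Phi(z)=z^2G_\nu(z)
\]
in a truncated cone, so $\mu_{s,r}^\alpha=P_\nu$. Finally, Proposition \ref{prop:L}(1) gives
\[
\nu(\{0\})=\lim_{y\searrow0}iyG_\nu(iy)=\lim_{y\searrow0}e^{-L(u(iy))/\alpha}=0 .
\]
This also proves the last assertion of the theorem.

(3)$\Rightarrow$(1) was noted after (\ref{eq:P}).

(1)$\Rightarrow$(2). Let $H=H_{\mu_{s,r}^\alpha}$ and $k=h\circ u$. Both are analytic on $\C_+$. By (\ref{eq:inv}),
\[
\frac{H'(z)}{H(z)}=\frac1z-\frac{k'(z)}{\alpha k(z)}
\]
in a truncated cone, and hence on $\C_+$ as an identity of meromorphic functions. At a zero of $k$ the right side would have a negative residue, which is impossible for the left side. So $h$ has no zero in $\Sigma$. For $r>2$ this forces $\omega\le\Theta$ by (\ref{eq:zeros}), and for $r\le2$ we have $\omega\le\pi=\Theta$ anyway. In particular $\omega\le\frac\pi2+\frac\pi r$, and $\Phi$ is defined.

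By the identity theorem $H(z)=z\exp(-L(u(z))/\alpha)$ on $\C_+$. Proposition \ref{prop:L}(1) shows that $H(iy)/y\to0$ as $y\searrow0$. By Proposition \ref{prop:CP}, $\Phi(z)=z^2/H(z)$ is a reciprocal Cauchy transform and so maps $\C_+$ into $\C_+$. As $\vartheta$ is continuous and $\vartheta(iy)\to\pi/2$, it follows that $0<\vartheta<\pi$. Now let $z\to0$ along a ray. Then $\xi$ is constant and $\im L(u(z))\to(r-1)\xi$, so (\ref{eq:theta}) gives
\[
\omega_++(r-2)\xi\le\alpha\pi,\qquad \omega_--(r-2)\xi\le\alpha\pi\qquad(-\omega_-<\xi<\omega_+).
\]
Letting $\xi\to\omega_+$ in the first inequality and $\xi\to-\omega_-$ in the second, we obtain $(r-1)\omega\le\alpha\pi$.
\end{proof}

\begin{rem}
(i) The necessity of $\omega\le\frac\pi2+\frac\pi r$ comes from a zero of $h$. This obstruction was already used in \cite[Theorem 5.5 and Proposition 5.7]{AH}. Theorem \ref{thm:main} identifies the other obstruction, $(r-1)\omega>\alpha\pi$, and shows that there is no third one.

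(ii) It is known that $P_\nu=m\boxtimes\nu$ for every probability measure $\nu$ on $\R$; see \cite[Section 1]{AHK}. Hence $\mu_{s,r}^\alpha=m\boxtimes\nu_{s,r}^\alpha$ for $1<r\le r_*$, and $\mu^\alpha_{s,r}$ has no factorization $m\boxtimes\nu$ for $r>r_*$.

(iii) If $r\le r_*$ and $\omega<\Theta$, then $G_\nu$ is continuous up to $\R\setminus\{0\}$. By Stieltjes inversion, $\nu_{s,r}^\alpha$ then has the density
\[
\frac{\sin\bigl(\im L(u_x)/\alpha\bigr)}{\pi|x|\,|h(u_x)|^{1/\alpha}},\qquad u_x=\frac{|s|e^{i\omega_\pm}}{r|x|^\alpha}\quad\text{for }\pm x>0 .
\]
\end{rem}

\begin{exa}
(1) Since $r_*\ge2$, the measure $\mu^\alpha_{s,r}$ is FID for all admissible $(\alpha,s)$ when $1\le r\le2$. For $r=2$ we have $h(u)=1+u/2$, and (\ref{eq:nu}) becomes $z(1-\frac s4(-1/z)^\alpha)^{1/\alpha}$. This is the reciprocal Cauchy transform of a monotone $\alpha$-stable law, so we recover \cite[Theorem 4.1]{AH}.

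(2) If $\alpha\le1$, then $r_*=1+\alpha\pi/\omega$, because $\frac1{r-1}\le\frac12+\frac1r$ for $r\ge2$. In particular
\[
r_*(1,s)=1+\frac{\pi}{\max\{\theta,\pi-\theta\}}.
\]
This equals $2$ for real $s$, and equals $3$ only for $\theta=\pi/2$, in agreement with \cite[Theorems 5.5 and 5.6]{AH}.

(3) In the symmetric case $\theta=(1-\frac\alpha2)\pi$ we have $\omega=\alpha\pi/2$. Thus $r_*=3$ for $\alpha\le\frac53$, and $r_*=2/(\alpha-1)$ for $\frac53\le\alpha\le2$.
\end{exa}

For $r\ne2$, the main tool of \cite{AH} was the class $\UI$. The next result gives the exact reach of that method. In particular, the measures with $2<r\le r_*$ are FID but lie outside $\UI$.

\begin{thm}
Let $(\alpha,s)$ be admissible and $r>1$. Then $\mu_{s,r}^\alpha\in\UI$ if and only if $r\le2$.
\end{thm}

\begin{proof}
We may assume $r\le r_*$, since either condition implies it. Put $\Lambda(u)=L(u)+\log u$. By (\ref{eq:u}), the extension of $(F_{s,r}^\alpha)^{-1}$ is $H(z)=c\exp(-\Lambda(u(z))/\alpha)$ with a constant $c\ne0$.

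Let $r\le2$. By Proposition \ref{prop:L}(2), $\im\Lambda$ maps $\Sigma$ into the open interval $(-r\omega_-,r\omega_+)$, whose length is at most $2\alpha\pi$. Hence $H(z_1)=H(z_2)$ implies $\Lambda(u_1)=\Lambda(u_2)$, where $u_j=u(z_j)$. Exponentiating, we get $(1+u_1)^r=(1+u_2)^r$. Then (\ref{eq:L}) gives $\log(1+u_1)=\log(1+u_2)$, so $z_1=z_2$.

Let $r>2$. By Proposition \ref{prop:L}(1), $\varepsilon^{-r}H(\varepsilon z)$ converges locally uniformly on $\C_+$ to a nonzero multiple of $z^r$ as $\varepsilon\searrow0$. This limit is not univalent on $\C_+$. By Hurwitz's theorem, neither is $H$.
\end{proof}

\section{Free infinite divisibility of beta distributions}

Theorem \ref{thm:main} covers the beta laws with $p+q=2$. In this section we treat all of them.

\begin{thm}\label{thm:beta}
The beta distribution $\beta_{p,q}$ is FID if and only if one of the following holds:
\begin{enumerate}
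\item[\rm(1)] $p\ge\frac32$ and $q\ge\frac32$;
\item[\rm(2)] $p\le\frac12$ and $q\ge\frac32$;
\item[\rm(3)] $p\ge\frac32$ and $q\le\frac12$.
\end{enumerate}
\end{thm}

The two new ingredients are proved in Sections \ref{sec:edge} and \ref{sec:triangle}. They are combined with the results of \cite{H14} in Section \ref{sec:end}.

\subsection{Noninfinite divisibility caused by an edge}\label{sec:edge}

\begin{thm}\label{thm:edge}
Let $\mu$ be FID, and suppose that $\mu((a-\delta,a))=0$ for some $a\in\R$ and $\delta>0$. Then either
\[
\liminf_{x\searrow0}\frac{\mu([a,a+x])}{x^{1/2}}>0\qquad\text{or}\qquad\limsup_{x\searrow0}\frac{\mu([a,a+x])}{x^{3/2}}<\infty .
\]
\end{thm}

Both exponents are sharp, as is shown by the left edges of the Marchenko--Pastur law $m$ and of the semicircle law. The continuation of $H_\mu$ across the image of a gap, with which the proof begins, is standard; see for instance \cite[Section 3]{HW}. The point is that the derivative of this continuation is concave.

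\begin{proof}
We may take $a=0$. Write $G,F,H$ for $G_\mu,F_\mu,H_\mu$, and let $M(x)=\mu([0,x])$. The function $G$ is analytic across $(-\delta,0)$, where it is real and $G'<0$. After decreasing $\delta$, we may assume that $G$ has no zero in this interval. Then $F$ is analytic near $(-\delta,0)$, satisfies $F'>0$ on it, and maps it onto an open interval $J$. Let $w_0\in(-\infty,\infty]$ be the right endpoint of $J$.

Near each point of $J$, the local inverse of $F$ is analytic, is real on $J$ and sends points of $\C_+$ to $\C_+$. By (\ref{eq:HF}) it agrees with $H$ at those points. So $H$ continues analytically across $J$, and on $J$ it is the inverse of $F|_{(-\delta,0)}$. Stieltjes inversion in (\ref{eq:H}) gives $\sigma(J)=0$, and therefore
\[
0<H'(w)=1-\int_{\R\setminus J}\frac{\sigma(\dd t)}{(w-t)^2},\qquad w\in J.
\]
For each $t\notin J$ the function $w\mapsto(w-t)^{-2}$ is convex on $J$. Hence $H'$ is positive and concave on $J$. If $w_0$ were infinite, $H'$ would be nondecreasing and $H$ would be unbounded on $J$. Thus $w_0<\infty$, and $H(w)\to0$ as $w\nearrow w_0$.

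Concavity and positivity give $H'(v)\ge\frac{w_0-v}{w_0-w}H'(w)$ for $w\in J$ and $w<v<w_0$. Integrating over $v$, we find
\[
-H(w)\ge\tfrac12(w_0-w)H'(w),\qquad w\in J.
\]
Take $w=F(-x)$ and put $d(x):=w_0-F(-x)>0$. Since $d'(x)=1/H'(w)$, the inequality reads
\begin{equation}\label{eq:d}
2x\,d'(x)\ge d(x),\qquad0<x<\delta.
\end{equation}
So $d(x)/\sqrt x$ is nondecreasing, and $d(x)=O(\sqrt x)$ as $x\searrow0$. It remains to transfer this information to $M$ through the function
\[
g(x):=-G(-x)=\int_\R\frac{\mu(\dd t)}{t+x}=\frac1{d(x)-w_0},\qquad 0<x<\delta.
\]

Suppose that $w_0\ne0$. Then $g(x)-g(2x)=O(\sqrt x)$. On the other hand, for $x<\delta/2$,
\[
g(x)-g(2x)=\int_\R\frac{x\,\mu(\dd t)}{(t+x)(t+2x)}\ge\frac{M(x)}{6x},
\]
because the integrand is positive outside $(-\delta,0)$. Hence $M(x)=O(x^{3/2})$.

Suppose that $w_0=0$. Then $g=1/d$, so $g(x)\ge c/\sqrt x$ for some $c>0$ and all small $x$. Moreover $-2xg'(x)\ge g(x)$ by (\ref{eq:d}). For $x<\delta/2$ it follows that
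\[
g(x)\le-2g(x)-6xg'(x)=\int_\R\frac{4x-2t}{(t+x)^2}\,\mu(\dd t)\le\frac{4M(2x)}x+\frac{16}\delta .
\]
Indeed, the integrand is at most $0$ for $t\ge2x$, at most $4/x$ for $0\le t\le2x$, and at most $16/\delta$ for $t\le-\delta$. Therefore $M(2x)\ge\frac c4\sqrt x-4x/\delta$ for small $x$, which is the first alternative.
\end{proof}

\begin{cor}\label{cor:edge}
Let $\mu$ be a probability measure on $[0,\infty)$ such that $\mu([0,x])\sim cx^p$ as $x\searrow0$, where $c>0$ and $\frac12<p<\frac32$. Then $\mu$ is not FID.
\end{cor}

\subsection{The case $p+q<2$}\label{sec:triangle}

We follow \cite{BBLS,H14} in continuing the Cauchy transform through the support. As in \cite[Section 2.2]{H14}, we check that its boundary values avoid $\C_-$. In \cite{H14}, critical points of the continuation are then excluded with the help of a differential equation. We count preimages instead.

\begin{prop}\label{prop:triangle}
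If $0<p\le\frac12$, $q\ge\frac32$ and $p+q<2$, then $\beta_{p,q}\in\UI$.
\end{prop}

\begin{proof}
Let $B=B(p,q)$, $D=\C\setminus((-\infty,0]\cup[1,\infty))$ and
\[
f(z)=\frac{z^{p-1}(1-z)^{q-1}}B\quad(z\in D),\qquad\widetilde G(z)=\int_0^1\frac{f(x)}{z-x}\,\dd x\quad(z\notin[0,1]).
\]
Deforming the path of integration shows that $\widetilde G|_{\C_+}$ continues through $(0,1)$ to an analytic function $G$ on $D$, and that $G=\widetilde G-2\pi if$ on $\C_-$.

We use the Plemelj--Privalov theorem \cite[Chapter 2]{Mu} in the following form. If a real, integrable, compactly supported function is H\"older continuous near $x_0\in\R$ and vanishes at $x_0$, then its Cauchy integral has a finite real limit as $z\to x_0$ in $\C\setminus\R$.

\emph{Boundary behavior.} We examine $G$ at each part of the boundary of $D$ in the Riemann sphere.

(a) Let $x<0$ or $x>1$. As $z\to x$ from $\C_+$, the value $G(z)$ tends to the real number $\widetilde G(x)$. As $z\to x$ from $\C_-$, it tends to a finite limit with imaginary part
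\[
-2\pi\re f(x-i0)=
\begin{cases}
2\pi|f(x-i0)|\cos\pi p,&x<0,\\
2\pi|f(x-i0)|\cos\pi q,&x>1.
\end{cases}
\]
This is nonnegative, since $0<p\le\frac12$ and $\frac32\le q<2$.

(b) As $z\to1$, we have $f(z)\to0$. The density of $\beta_{p,q}$ is H\"older continuous near $1$ and vanishes there. So $G(z)$ has a finite real limit.

(c) As $z\to\infty$, we have $G(z)\to0$, because $p+q<2$.

(d) As $z\to0$ in $D$,
\begin{equation}\label{eq:at0}
G(z)=\kappa z^{p-1}+O(1),\qquad\kappa:=\frac{\pi e^{-i\pi p}}{B\sin\pi p}.
\end{equation}
To see this, note that $(f(x)-x^{p-1}/B)1_{(0,1)}(x)$ is H\"older continuous near $0$ and vanishes there. Hence
\[
\widetilde G(z)=\frac1B\int_0^\infty\frac{x^{p-1}}{z-x}\,\dd x+O(1)=-\frac{\pi(-z)^{p-1}}{B\sin\pi p}+O(1).
\]
The main term equals $\kappa z^{p-1}$ on $\C_+$ and $\bar\kappa z^{p-1}$ on $\C_-$. Since $f(z)=z^{p-1}/B+O(1)$ and $\bar\kappa-2\pi i/B=\kappa$, formula (\ref{eq:at0}) follows. In particular $G(z)\to\infty$.

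\emph{Counting preimages.} By (a)--(d), the preimage under $G$ of a compact subset of $\C_-$ is a compact subset of $D$. So for $\zeta\in\C_-$ the number $N(\zeta)$ of solutions of $G(z)=\zeta$ in $D$, counted with multiplicity, is finite. By Rouch\'e's theorem it is locally constant, and hence constant on $\C_-$. We compute it at $\zeta=-iR$ for large $R$.

Choose $\varepsilon\in(0,1)$ and $C>0$ such that $|G(z)-\kappa z^{p-1}|\le C$ on $D_\varepsilon:=\{z\in D:|z|<\varepsilon\}$. By (a)--(c), $G$ is bounded on $D\setminus D_\varepsilon$. Thus for large $R$ all solutions lie in $D_\varepsilon$. The variable $v=\kappa z^{p-1}$ maps $D_\varepsilon$ conformally onto
\[
V=\{v:|v|>|\kappa|\varepsilon^{p-1},\ -\pi<\arg v<(1-2p)\pi\}.
\]
Since $p\le\frac12$, the disc $|v+iR|\le2C$ is contained in $V$ for large $R$. In the new variable $|G-v|\le C$ on $V$. Every solution therefore lies in this disc, and Rouch\'e's theorem applied on its boundary shows that there is exactly one. Hence $N\equiv1$.

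We have shown that $G$ is an analytic bijection from the open set $\{z\in D:G(z)\in\C_-\}$, which contains $\C_+$, onto $\C_-$. Consequently $w\mapsto G^{-1}(1/w)$ is a univalent extension of $F_{\beta_{p,q}}^{-1}$ to $\C_+$.
\end{proof}

\subsection{The classification}\label{sec:end}

We quote the following parts of \cite[Theorem 1.2 and Corollary 1.3]{H14}. Here $\gamma_p$ and $\beta'_{p,q}$ denote the gamma and beta prime distributions on $(0,\infty)$, with densities proportional to $x^{p-1}e^{-x}$ and $x^{p-1}(1+x)^{-p-q}$.
\begin{enumerate}
\item[(H1)] $\beta_{p,q}$ is FID if $p,q\ge\frac32$, and also if $p\le\frac12$ and $p+q\ge2$.
\item[(H2)] $\beta_{p,q}$ is not FID if $p,q\le1$.
\item[(H3)] $\gamma_p$ and $\beta'_{p,q}$ are FID if $p\in(0,\frac12]\cup[\frac32,\infty)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
The map $x\mapsto1-x$ exchanges $p$ and $q$ and preserves the FID property. Suppose that $\beta_{p,q}$ is FID. Since $\beta_{p,q}([0,x])\sim x^p/(pB(p,q))$, Corollary \ref{cor:edge} gives $p\notin(\frac12,\frac32)$, and by symmetry $q\notin(\frac12,\frac32)$. By (H2), $p$ and $q$ are not both at most $\frac12$. So one of (1)--(3) holds.

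Conversely, case (1) is contained in (H1). Case (2) follows from (H1) if $p+q\ge2$, and from Proposition \ref{prop:triangle} if $p+q<2$. Case (3) follows from case (2) by symmetry.
\end{proof}

Corollary \ref{cor:edge} also applies to $\gamma_p$ and $\beta'_{p,q}$. Together with (H3), it completes their classification.

\begin{cor}
Let $p,q>0$. Each of $\gamma_p$ and $\beta'_{p,q}$ is FID if and only if $p\notin(\frac12,\frac32)$.
\end{cor}

\end{document}
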